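\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\title[Convergence in the LME recursion]{A short proof of convergence in the Levitov-Mirlin-Evers recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Levitov-Mirlin-Evers recursion models the inverse participation ratios $P_n(q)$ of critical power law random band matrices. Fyodorov, Kupiainen and Webb proved that $\Pi_n(q)=P_n(q)/\E P_n(q)$ converges in law for $\frac12<q<1$, and identified the limit by its moments. We give a proof of about a page. It rests on the observation that each step of the recursion preserves the bounds $\E\Pi_n(q)^k\leq k!$, whatever the law of the rotation angle. The only asymptotic input left is dominated convergence. Separately, a maximum principle gives a short derivation of the stationary equation for the limit. It also shows that $\Pi_n(q)$ has a limit of unit mean for all $q$ below the critical value $q_c$ and tends to zero at $q_c$, two questions which those authors left open.
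\end{abstract}

\maketitle

\section{Introduction}

This note concerns the limiting behavior of the Levitov-Mirlin-Evers (LME) recursion. Mirlin and Evers \cite{em}, following Levitov \cite{lev}, proposed this branching recursion as an approximation for the inverse participation ratios $P_n(q)$ of eigenvectors at an Anderson transition. Its rigorous study is due to Fyodorov, Kupiainen and Webb \cite{fkw}. Their main theorem \cite[Section 6]{fkw} says that for $\frac12<q<1$ and every value of the coupling constant, $\Pi_n(q)=P_n(q)/\E P_n(q)$ converges in law, and that the limit is determined by an explicit recursion for its moments $M_k$. Our purpose is to give a simpler proof of this theorem, which is Theorem \ref{th:main} below.

\vspace{0.3cm}

The proof in \cite{fkw}, the only one we know of, has four stages. Expectations over the rotation angle are expanded with error terms, and the leading coefficient is evaluated in Gamma functions by analytic continuation. The moments of $\Pi_n(q)$ are shown to be bounded. They are then shown to converge, by an induction which carries polynomial rates. Finally, the Gamma function formula and Stirling's approximation are used to prove $M_k\leq C(q)^kk!$, so that the moments determine a law.

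\vspace{0.3cm}

Most of this can be avoided by estimating the moments before taking any limit. For $q<1$ the two weights in the recursion are each at most one, while their sum is at least one. This fact alone gives
$$
\E\,\Pi_n(q)^k\leq k!\qquad\text{for all $n$ and $k$},
$$
which settles boundedness and determinacy together. Convergence of the moments needs no rates, because each moment obeys a recursion which is just an averaging. We keep from \cite{fkw} the binomial expansion of the moments, the induction on their order, and the textbook moment convergence theorem. The last of these is the only result quoted in the proof.

\vspace{0.3cm}

The limit was also characterized in \cite[Section 7]{fkw} by a stationary equation. We recover this by a different method, a maximum principle for Laplace transforms, which works for all $q>\frac12$. It gives convergence for $1<q<q_c$ and shows that $\Pi_n(q_c)\to0$, answering questions from \cite[Sections 8.2 and 8.4]{fkw}. This is Theorem \ref{th:all}, and it is not used for Theorem \ref{th:main}.

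\vspace{0.3cm}

Section \ref{sec:model} defines the model and Section \ref{sec:back} describes related work. The proof of Theorem \ref{th:main} occupies Sections \ref{sec:bound} and \ref{sec:conv}. Section \ref{sec:stat} treats the stationary equation and the remaining values of $q$, and Section \ref{sec:disc} lists what is still open.

\section{The model}\label{sec:model}

We refer to \cite{em,fkw} for the heuristic derivation of the recursion from band matrices. Fix $b>0$ and $q>\frac12$, and put $\eps_n=b/n$. On the set $0<|\theta|\leq\frac\pi4$ let
$$
A=(\sin^2\theta)^q,\qquad B=(\cos^2\theta)^q,\qquad \nu(d\theta)=\frac{d\theta}{\sin^22\theta}.
$$
The measure $\nu$ is infinite, but $A$ and $1-B$ are $\nu$-integrable since $2q>1$.

\begin{definition}\label{def:lme}
Let $\theta_n$ be a random angle with law $\eps_n\chi_n(\theta)\nu(d\theta)$, where for a constant $C$ independent of $n$
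\begin{equation}\label{eq:chi}
0\leq\chi_n(\theta)\leq C\,\frac{\theta^2}{\eps_n^2},\qquad |\chi_n(\theta)-1|\leq C\,\frac{\eps_n}{|\theta|}.
\end{equation}
Write $A_n,B_n$ for the values of $A,B$ at $\theta_n$. The LME recursion is
\begin{equation}\label{eq:lme}
P_1(q)=1,\qquad P_{n+1}(q)\stackrel{d}{=}A_nP_n^{(1)}(q)+B_nP_n^{(2)}(q),
\end{equation}
where $P_n^{(1)}(q)$ and $P_n^{(2)}(q)$ are copies of $P_n(q)$, independent of each other and of $\theta_n$. We set $\Pi_n(q)=P_n(q)/\E P_n(q)$ and $m_n(p)=\E\,\Pi_n(q)^p$.
\end{definition}

The first bound in \eqref{eq:chi} for $|\theta|\leq\eps_n$ and the second for $|\theta|>\eps_n$ give $\chi_n\leq1+C$. Also $\chi_n\to1$ pointwise. By dominated convergence,
\begin{equation}\label{eq:dc}
\frac{1}{\eps_n}\E f(\theta_n)\longrightarrow\int f\,d\nu\qquad\text{for every }f\in L^1(\nu).
\end{equation}
As in \cite{fkw}, let
$$
T_n(q)=\E(A_n+B_n)=\frac{\E P_{n+1}(q)}{\E P_n(q)},\qquad T(q)=\int(1-A-B)\,d\nu .
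$$
By \eqref{eq:dc}, $T_n(q)=1-\eps_nT(q)+o(\eps_n)$ for each $q>\frac12$. Hence for $p\geq1$
\begin{equation}\label{eq:a}
a_n(p):=1-\frac{T_n(pq)}{T_n(q)^p}\qquad\text{satisfies}\qquad \frac{a_n(p)}{\eps_n}\longrightarrow T(pq)-pT(q).
\end{equation}

For $\frac12<q<1$ and $k\geq2$ we have $q<1<kq$, so that $T(q)<0<T(kq)$. For these $q$ we may therefore define $M_1=1$ and
\begin{equation}\label{eq:M}
M_k=\frac{1}{T(kq)-kT(q)}\sum_{j=1}^{k-1}\binom kjM_jM_{k-j}\int A^jB^{k-j}\,d\nu .
\end{equation}
These are the numbers $M_k(q)$ of \cite[Section 5]{fkw}, since
$$
\int A^jB^{k-j}\,d\nu=\frac12\int_0^{\pi/4}\sin^{2qj-2}\theta\,\cos^{2q(k-j)-2}\theta\,d\theta .
$$

\section{Some background on related recursions}\label{sec:back}

When the law of the weights does not depend on $n$, \eqref{eq:lme} describes a multiplicative cascade. The normalized solution is then a martingale, whose limit was analyzed by Kahane and Peyri\`ere \cite{kp}. The martingale is lost here, because the weights change with $n$ and degenerate to $(0,1)$. Bounds uniform in $n$ can still be propagated along such a recursion by induction. R\"osler \cite{ros} did this for the exponential moments of Quicksort, and Proposition \ref{pr:bound} is in the same spirit.

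\vspace{0.3cm}

In continuous time there are two close relatives. Bobylev, Cercignani and Gamba \cite{bcg} proved self-similar asymptotics for kinetic Maxwell models with a finite collision rate. They bound the difference of two nonlinear terms pointwise by the linearized operator, and Lemma \ref{le:max} uses a strict form of this bound. Berestycki, Harris and Kyprianou \cite{bhk} proved existence and uniqueness of traveling waves for homogeneous fragmentations, by martingale methods. The stationary equation of Section \ref{sec:stat} is a case of their equation, written in the variable $t=e^{-qx}$. What Theorem \ref{th:all} adds to this is the convergence of the LME recursion itself.

\vspace{0.3cm}

Two further ideas in Section \ref{sec:stat} are borrowed. Proving convergence of a monotone scheme by comparing its upper and lower limits is the method of Barles and Souganidis \cite{bs}. Lemma \ref{le:ext} is a discrete variant of the fluctuation lemma for differential equations \cite{hhg}. We prove the versions we need.

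\section{A uniform bound for the moments}\label{sec:bound}

Each $P_n(q)$ is bounded. Normalizing \eqref{eq:lme} and expanding its $k$th power gives, for every integer $k\geq0$,
\begin{equation}\label{eq:mom}
m_{n+1}(k)=\frac1{T_n(q)^k}\sum_{j=0}^k\binom kj\,\E\bigl(A_n^jB_n^{k-j}\bigr)\,m_n(j)\,m_n(k-j).
\end{equation}

\begin{proposition}\label{pr:bound}
If $q<1$, then $m_n(k)\leq k!$ for all $n\geq1$ and all integers $k\geq0$.
\end{proposition}

\begin{proof}
We have $0\leq A,B\leq1\leq A+B$. The sums $h_k=\sum_{j=0}^kA^jB^{k-j}$ therefore satisfy
\begin{equation}\label{eq:h}
h_k\leq1+k(A+B-1).
\end{equation}
Indeed $h_0=1$, and \eqref{eq:h} implies
$$
h_{k+1}=Bh_k+A^{k+1}\leq B+k(A+B-1)+A=1+(k+1)(A+B-1).
$$
Now $m_1(k)=1$. If $m_n(j)\leq j!$ for all $j$, then \eqref{eq:mom}, \eqref{eq:h} and Bernoulli's inequality give
\[
m_{n+1}(k)\leq k!\,\frac{\E h_k(\theta_n)}{T_n(q)^k}\leq k!\,\frac{1+k(T_n(q)-1)}{T_n(q)^k}\leq k!. \qedhere
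\]
\end{proof}

\begin{remark}
The law of $\theta_n$ played no role. Equality holds in \eqref{eq:h} for the weights $B=1$, $A\in\{0,1\}$, which describe a population whose members either persist or split in two. The continuous time version is the Yule process, whose normalized size has an exponential limit. This explains the appearance of the exponential moments $k!$.
\end{remark}

\section{The limit law for $\frac12<q<1$}\label{sec:conv}

To pass to the limit in \eqref{eq:mom} we use an elementary fact about averages.

\begin{lemma}\label{le:avg}
Let real sequences satisfy $x_{n+1}\leq(1-a_n)x_n+c_n$, where $a_n/\eps_n\to a>0$ and $c_n/\eps_n\to c$. Then $\limsup x_n\leq c/a$. If equality holds for all $n$, then $x_n\to c/a$.
\end{lemma}

\begin{proof}
Let $y>c/a$. For large $n$ we have $0<a_n<1$ and $c_n\leq a_ny$, so that $(x_{n+1}-y)_+\leq(1-a_n)(x_n-y)_+$. Since $\sum a_n=\infty$, it follows that $(x_n-y)_+\to0$. In the case of equality, apply this to $-x_n$ as well.
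\end{proof}

We also recall the moment convergence theorem \cite[Theorem 3.3.12]{dur}: if $\E X_n^k\to\mu_k$ for all integers $k\geq1$ and $\limsup_k\mu_{2k}^{1/(2k)}/(2k)<\infty$, then exactly one law has the moments $\mu_k$, and $X_n$ converges to it.

\begin{theorem}[\cite{fkw}]\label{th:main}
Let $\frac12<q<1$ and $b>0$. There is exactly one law with the moments $M_k$ of \eqref{eq:M}. It is supported on $[0,\infty)$, and $\Pi_n(q)$ converges to it in distribution and with all positive integer moments.
\end{theorem}

\begin{proof}
We show that $m_n(k)\to M_k$ by induction on $k$, starting from $m_n(1)=1$. For $k\geq2$, separating the terms $j=0$ and $j=k$ turns \eqref{eq:mom} into
$$
m_{n+1}(k)=(1-a_n(k))\,m_n(k)+c_n,
$$
where $c_n$ collects the terms $1\leq j\leq k-1$. In these terms $A^jB^{k-j}\leq A$ is $\nu$-integrable. So \eqref{eq:dc}, the induction hypothesis and $T_n(q)\to1$ give
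$$
\frac{c_n}{\eps_n}\longrightarrow\sum_{j=1}^{k-1}\binom kjM_jM_{k-j}\int A^jB^{k-j}\,d\nu .
$$
By \eqref{eq:a}, $a_n(k)/\eps_n\to T(kq)-kT(q)>0$, and Lemma \ref{le:avg} yields $m_n(k)\to M_k$.

Proposition \ref{pr:bound} now gives $M_k\leq k!\leq k^k$, so the moment convergence theorem applies. The limit is non-negative because each $\Pi_n(q)$ is.
\end{proof}

\begin{remark}
The limit depends neither on $b$ nor on the functions $\chi_n$. It is not a constant, since \eqref{eq:M} with $k=2$ rearranges to
$$
\bigl(T(2q)-2T(q)\bigr)(M_2-1)=\int(A+B-1)^2\,d\nu>0 .
$$
\end{remark}

\section{The stationary equation and convergence for all $q$}\label{sec:stat}

The proof of the main theorem is complete, and from here on $q>\frac12$ is arbitrary. Differentiation under the integral shows that $T''<0$ and
\begin{equation}\label{eq:Tprime}
qT'(q)=-\int(A\log A+B\log B)\,d\nu .
\end{equation}
Thus $H(q)=qT'(q)-T(q)$ is strictly decreasing and $H(1)>0$. The critical point is $q_c=\sup\{q:H(q)>0\}$. Its value is about $2.4056$ \cite[Section 4]{fkw}.

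\vspace{0.3cm}

Let $\caL$ be the set of Laplace transforms $\phi(t)=\E e^{-tX}$ with $X\geq0$ and $\E X\leq1$. Such a function is $1$-Lipschitz on $[0,\infty)$, and $0\leq\phi''(t)\leq t^{-2}$ for $t>0$. In particular
\begin{equation}\label{eq:dom}
|\phi(At)\phi(Bt)-\phi(t)|\leq t(A+1-B)\in L^1(\nu),
\end{equation}
so for $t>0$ we may define
$$
G\phi(t)=T(q)\,t\phi'(t)+\int\bigl(\phi(At)\phi(Bt)-\phi(t)\bigr)\,d\nu .
$$
The stationary equation of \cite{fkw} is $G\phi=0$. The operator $G$ obeys a strict maximum principle.

\begin{lemma}\label{le:max}
Let $\phi,\psi\in\caL$ and $v(t)=t(\alpha-\beta\log t)$ with $\alpha,\beta\in\R$. Suppose that $v>0$ and $\phi-\psi\leq v$ on an interval $(0,R)$, and that $\phi(s)-\psi(s)=v(s)$ for some $s\in(0,R)$. Then
$$
G\phi(s)-G\psi(s)<\beta sH(q).
$$
\end{lemma}

\begin{proof}
At the point of contact, $s\phi'(s)-s\psi'(s)=sv'(s)=v(s)-\beta s$. Since $\psi(s)<\phi(s)\leq1$, the variable with transform $\psi$ is not almost surely zero, and so $\psi<1$ on $(0,\infty)$. Therefore
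\begin{align*}
\phi(As)\phi(Bs)-\psi(As)\psi(Bs)&\leq\phi(Bs)v(As)+\psi(As)v(Bs)\\
&<v(As)+v(Bs)\\
&=(A+B)v(s)-\beta s(A\log A+B\log B).
\end{align*}
Subtracting $v(s)$, integrating and using \eqref{eq:Tprime}, we obtain
\[
G\phi(s)-G\psi(s)<T(q)(v(s)-\beta s)-T(q)v(s)+\beta s\,qT'(q)=\beta sH(q).\qedhere
\]
\end{proof}

Let $\phi_n\in\caL$ be the Laplace transform of $\Pi_n(q)$. We call $\phi$ a \emph{limit point} if it is the transform of a subsequential limit in law of $\Pi_n(q)$. Since $\E\Pi_n(q)=1$, every subsequence has a limit point, and all limit points lie in $\caL$. The functions $\overline\phi=\limsup\phi_n$ and $\underline\phi=\liminf\phi_n$ are $1$-Lipschitz, and every limit point lies between them.

\begin{lemma}\label{le:gen}
Along a subsequence on which $\Pi_n(q)$ converges in law, with limit point $\phi$, we have $(\phi_{n+1}(t)-\phi_n(t))/\eps_n\to G\phi(t)$ for every $t>0$.
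\end{lemma}

\begin{proof}
With $t_n=t/T_n(q)$, the recursion reads $\phi_{n+1}(t)=\E\,\phi_n(A_nt_n)\phi_n(B_nt_n)$. Hence
$$
\frac{\phi_{n+1}(t)-\phi_n(t)}{\eps_n}=\frac{\phi_n(t_n)-\phi_n(t)}{\eps_n}+\int\bigl(\phi_n(At_n)\phi_n(Bt_n)-\phi_n(t_n)\bigr)\chi_n\,d\nu .
$$
We have $(t_n-t)/\eps_n\to T(q)t$. Also $\phi_n'(t)\to\phi'(t)$, because $xe^{-tx}$ is bounded and continuous on $[0,\infty)$. By the bound on $\phi_n''$, the first term tends to $T(q)t\phi'(t)$. The integrand converges pointwise since the $\phi_n$ are $1$-Lipschitz, and dominated convergence applies by \eqref{eq:dom}.
\end{proof}

\begin{lemma}\label{le:ext}
For each $s>0$ there are limit points $\phi$ and $\psi$ such that
$$
\phi(s)=\overline\phi(s),\qquad\psi(s)=\underline\phi(s),\qquad G\phi(s)\geq0\geq G\psi(s).
$$
\end{lemma}

\begin{proof}
Put $x_n=\phi_n(s)$ and $\bar x=\limsup x_n$. We claim that for every $\delta>0$, infinitely many $n$ satisfy both
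\begin{equation}\label{eq:fl}
x_{n+1}>\bar x-\delta\qquad\text{and}\qquad x_{n+1}-x_n\geq-\delta\eps_n .
\end{equation}
Otherwise there is an $N$ such that for $n\geq N$ the first inequality implies $x_n>x_{n+1}+\delta\eps_n$. There are arbitrarily large $l$ with $x_{l+1}>\bar x-\delta$. Descending from $n=l$ to $n=N$ gives $x_N>\bar x-\delta+\delta\sum_{n=N}^l\eps_n$, which is false for large $l$.

Choose $n_1<n_2<\dots$ so that $n_j$ satisfies \eqref{eq:fl} with $\delta=1/j$, and pass to a further subsequence which converges in law, with limit point $\phi$. Lemma \ref{le:gen} gives $G\phi(s)\geq0$. It also gives $x_{n+1}-x_n\to0$ along this subsequence, whence $\phi(s)=\bar x$. The same argument for $-x_n$ produces $\psi$.
\end{proof}

\begin{theorem}\label{th:all}
Let $b>0$.
\begin{enumerate}
\item[(i)] If $\frac12<q<q_c$, then $\Pi_n(q)$ converges in law to a variable of unit mean. Its Laplace transform is the only solution of $G\phi=0$ among the transforms of non-negative variables of unit mean.
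\item[(ii)] If $q\geq q_c$, then $\Pi_n(q)\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We need $K=\sup_nm_n(p)<\infty$ for some $p\in(1,2]$. For $q<1$ this follows from Proposition \ref{pr:bound}. For $1\leq q<q_c$ we argue as in \cite{kp,fkw}. The function $p\mapsto T(pq)-pT(q)$ vanishes at $p=1$ with derivative $H(q)>0$, so it is positive at some $p\in(1,2]$. From $(x+y)^p\leq(x^{p/2}+y^{p/2})^2$ and $m_n(p/2)\leq1$ we get
$$
m_{n+1}(p)\leq(1-a_n(p))\,m_n(p)+2\,T_n(q)^{-p}\,\E(A_nB_n)^{p/2}.
$$
Here $(AB)^{p/2}\leq|\theta|^{pq}$ is $\nu$-integrable, so $K<\infty$ by \eqref{eq:dc}, \eqref{eq:a} and Lemma \ref{le:avg}. In both cases, since $0\leq e^{-x}-1+x\leq x^p$ for $x\geq0$,
\begin{equation}\label{eq:ui}
0\leq\phi_n(t)-1+t\leq Kt^p .
\end{equation}

It follows that the continuous function $(\overline\phi(t)-\underline\phi(t))/t$ tends to zero both as $t\to0$ and as $t\to\infty$. Suppose it is not identically zero. Then it attains a maximum $\alpha>0$ at some $s>0$. The limit points of Lemma \ref{le:ext} satisfy $\phi(t)-\psi(t)\leq\alpha t$ for all $t$, with equality at $s$, and $G\phi(s)\geq G\psi(s)$. This contradicts Lemma \ref{le:max} with $\beta=0$.

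Hence there is a single limit point $\phi$, and $\Pi_n(q)$ converges in law. The limit has unit mean by \eqref{eq:ui}, and $G\phi=0$ by Lemma \ref{le:ext}. If $\psi\neq\phi$ were another solution of unit mean, then $|\phi(t)-\psi(t)|/t$ would also tend to zero at both ends and attain a positive maximum. After exchanging $\phi$ and $\psi$ if necessary, this again contradicts Lemma \ref{le:max} with $\beta=0$.

\vspace{0.3cm}

(ii) Now $H(q)\leq0$. Let $u=1-\underline\phi$, so that $0\leq u(t)\leq\min(t,1)$. Fix $R>0$ and put $w(t)=t\log(eR/t)$. The ratio $u/w$ is continuous on $(0,R]$ and tends to zero at the origin, so it attains its maximum $\beta\geq0$ at some $s\in(0,R]$.

Suppose that $\beta>0$ and $s<R$, and take $\psi$ from Lemma \ref{le:ext}. Then $1-\psi\leq u\leq\beta w$ on $(0,R)$, with equality at $s$. Lemma \ref{le:max} with $\phi\equiv1$ and $v=\beta w$ gives
$$
0\leq-G\psi(s)<\beta sH(q)\leq0,
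$$
which is absurd. So $\beta=0$ or $s=R$, and in either case $\beta\leq1/R$. Thus $u(t)\leq(t/R)\log(eR/t)$ for $0<t\leq R$. Letting $R\to\infty$ shows that $u=0$, that is, $\phi_n(t)\to1$ for every $t$.
\end{proof}

\begin{remark}
Part (i) for $q<1$ and part (ii) for $q>q_c$ appear in \cite{fkw}, and the case $q=1$ is trivial. To our knowledge the cases $1<q\leq q_c$ are new.
\end{remark}

\section{Discussion and open problems}\label{sec:disc}

\subsection{The hypotheses}
Of Definition \ref{def:lme}, the proofs use only the recursion and the following facts: $\eps_n\to0$, $\sum\eps_n=\infty$, and the $\chi_n$ are uniformly bounded and tend to one pointwise. Both theorems hold in this generality. On the other hand, we obtain no rate of convergence, whereas the proof in \cite{fkw} uses \eqref{eq:chi} quantitatively and yields a polynomial rate for each moment along the way.

\subsection{The limiting random variable}
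Consider the homogeneous fragmentation in which a piece splits in the proportions $(\cos^2\theta,\sin^2\theta)$ at rate $\nu(d\theta)$, and let $X_i(\tau)$ be the sizes of the pieces at time $\tau$. For $\frac12<q<q_c$, the martingale $e^{T(q)\tau}\sum_iX_i(\tau)^q$ converges in mean to an almost surely positive limit. This result of Bertoin and Rouault is recalled in \cite[Theorem 2]{bhk}. By \cite[Theorem 1]{bhk}, the Laplace transform of this limit solves $G\phi=0$. The uniqueness in Theorem \ref{th:all} then shows that the limit of $\Pi_n(q)$ has the same law. In particular it is almost surely positive, as conjectured in \cite[Section 8.3]{fkw}.

\subsection{Freezing and band matrices}
For $q\geq q_c$ we have shown only that the mean is the wrong normalization. We have not found the right one, nor proved the freezing transition expected in \cite{fkw}. The relation between the recursion and actual band matrices is also not addressed here.

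\begin{thebibliography}{99}

\bibitem{bs} G. Barles and P.E. Souganidis: Convergence of approximation schemes for fully nonlinear second order equations. Asymptotic Anal. {\bf 4} (1991), 271--283.

\bibitem{bhk} J. Berestycki, S.C. Harris and A.E. Kyprianou: Traveling waves and homogeneous fragmentation. Ann. Appl. Probab. {\bf 21} (2011), no. 5, 1749--1794. arXiv:0911.5179.

\bibitem{bcg} A.V. Bobylev, C. Cercignani and I.M. Gamba: On the self-similar asymptotics for generalized nonlinear kinetic Maxwell models. Comm. Math. Phys. {\bf 291} (2009), 599--644. arXiv:math-ph/0608035.

\bibitem{dur} R. Durrett: Probability: theory and examples. Fourth edition. Cambridge University Press, Cambridge, 2010.

\bibitem{fkw} Y.V. Fyodorov, A. Kupiainen and C. Webb: Towards rigorous analysis of the Levitov-Mirlin-Evers recursion. arXiv:1509.01366.

\bibitem{hhg} W.M. Hirsch, H. Hanisch and J.-P. Gabriel: Differential equation models of some parasitic infections: methods for the study of asymptotic behavior. Comm. Pure Appl. Math. {\bf 38} (1985), 733--753.

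\bibitem{kp} J.-P. Kahane and J. Peyri\`ere: Sur certaines martingales de Benoit Mandelbrot. Adv. Math. {\bf 22} (1976), 131--145.

\bibitem{lev} L.S. Levitov: Delocalization of vibrational modes caused by electric dipole interaction. Phys. Rev. Lett. {\bf 64} (1990), 547.

\bibitem{em} A.D. Mirlin and F. Evers: Multifractality and critical fluctuations at the Anderson transition. Phys. Rev. B {\bf 62} (2000), 7920.

\bibitem{ros} U. R\"osler: A limit theorem for ``Quicksort''. RAIRO Inform. Th\'eor. Appl. {\bf 25} (1991), 85--100.

\end{thebibliography}

\end{document}
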